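\documentclass[twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath,amsfonts,bm}
\renewcommand{\k}{\mathbf{k}}

\begin{document}

\title{Symmetry selection in optical turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the two-dimensional Gross-Pitaevsky model have shown that
turbulence excited by an instability passes through states with two, three
and four petals as the condensate grows, while turbulence excited by a
random force stays isotropic. We give a theory of these transitions. Two
pumped waves merge into a damped one when they meet at an angle $\theta_0$
set by the condensate. For a thin, weakly pumped shell in a damped medium,
this process gives a closed equation for the angular spectrum. For that
equation we prove that a free energy decreases, that a random force drives
every spectrum to isotropy, and that an instability above an explicit
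threshold breaks isotropy. To leading order in the resonance width, the
number of emerging petals is the integer nearest to $\pi/\theta_0$. Thus
$j$ petals give way to $j+1$ at the condensate density $k^2c(2+c)/(1-c)$,
where $c=\cos[2\pi/(2j+1)]$ and $k$ is the pumping wavenumber. With no
adjustable parameter, this gives 929 and 3910 for the two measured
transitions. Eight of the ten published values are within 14\% of these
numbers, although those simulations lie outside the regime where our
reduction is controlled.
\end{abstract}

\maketitle

\section{Introduction}

Turbulence is expected to restore the symmetries broken by its pumping.
In the presence of a condensate it can do the opposite, and break a
symmetry that the pumping has. The simplest setting for this is optical
turbulence \cite{ZLF,DNPZ}, described by
\begin{eqnarray}
&&{\cal H}=\int\bigl(|\nabla\psi|^2+|\psi|^4/2\bigr)\,d^2r\,,\\
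&&i\psi_t=-\nabla^2\psi+|\psi|^2\psi+i\hat\gamma\psi+\mbox{force}\,.
\label{NSE}
\end{eqnarray}
Here $\hat\gamma$ multiplies each Fourier mode by a real rate
$\gamma(|\k|)$. Pumping builds a condensate of density $N_0$, on top of
which the fluctuations interact in triads \cite{DNPZ,DF,ZN,NO}.

Vladimirova, Derevyanko and Falkovich \cite{VDF} simulated (\ref{NSE})
with an isotropic instability in a shell of radius $k$. They found that the
spectrum splits into petals, and that the number of petals jumps from two
to three to four as $N_0$ grows. A random force in the same shell produced
no petals. They suggested that the number of petals is inversely
proportional to the interaction angle of phonons, $k/\sqrt{N_0}$, and asked
whether the system optimizes some quantity. Later work has treated the
oscillations of this system \cite{MVF}, its flux laws \cite{FV}, and the
cascades of acoustic and Bogolyubov waves and their stability
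\cite{GKLN,ZKN,CKN}. We know of no theory that gives the transition points
or explains the difference between the two kinds of pumping.

Here we show that both follow from the merging of two pumped waves into a
damped one. We derive a closed equation for the angular spectrum, find the
functional that it minimizes, and prove the non-universality within that
equation. To leading order, the transition from $j$ to $j+1$ petals is
located at
\begin{equation}
N_0=N_j\equiv k^2\,\frac{c_j(2+c_j)}{1-c_j}\,,\qquad
c_j=\cos\frac{2\pi}{2j+1}\,.
\label{main}
\end{equation}

Several ingredients come from other fields. Nonlinear damping by merging is
familiar for parametrically excited spin waves \cite{Lvov}. In Faraday
waves, a resonant triad with a damped mode penalizes one angle and thereby
selects regular patterns \cite{EF,ZV}. Newell and Pomeau \cite{NP} studied
gradient systems with many modes on a critical ring. Our reduced equation
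has the form of a competition model with immigration, whose linear
instability for kernels with negative Fourier harmonics was found by
Pigolotti, L\'opez and Hern\'andez-Garc\'{\i}a \cite{PLH}. The quadratic
part of our free energy is MacArthur's functional \cite{Mac}. The new
elements are the reduction of (\ref{NSE}) to this form, its kernel, the
selection rule (\ref{main}), and the nonlinear distinction between the two
pumpings.

The reduction in Section~\ref{sec:proc} is an asymptotic derivation with
the usual random-phase closure of weak turbulence. It is not a theorem
about (\ref{NSE}). The italicized statements in Section~\ref{sec:res}
concern the reduced equation and are proved. We have made no new
simulations.

\section{Theoretical considerations}

\subsection{Waves on the condensate}

Put $\psi=e^{-iN_0t}(\sqrt{N_0}+\eta)$, $X=\eta+\eta^*$ and
$Y=\eta-\eta^*$. In the rotating frame the energy density is, up to a
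constant,
\begin{equation}
|\nabla\eta|^2+\frac{N_0}{2}X^2+\frac{\sqrt{N_0}}{4}X(X^2-Y^2)
+\frac{|\eta|^4}{2}\,.
\label{density}
\end{equation}
The Bogolyubov transformation
\begin{eqnarray}
&&X_\k=s_k(b_\k+b^*_{-\k})\,,\quad Y_\k=(b_\k-b^*_{-\k})/s_k\,,
\nonumber\\
&&\Omega_k^2=k^4+2N_0k^2\,,\quad s_k^2=k^2/\Omega_k
\label{Bog}
\end{eqnarray}
turns the quadratic part into $\sum\Omega_k|b_\k|^2$. Since $\gamma$ is
real and isotropic, it acts on $b_\k$ exactly as on $\psi_\k$.

Let $n_\k$ be the mean of $|b_\k|^2$. If the $b_\k$ have random phases, the
mean of $\eta_\k\eta_{-\k}$ is $-(1-s_k^4)(n_\k+n_{-\k})/4s_k^2$. This is
an anomalous correlation with the phase $\pi$ noted in \cite{VDF}. Such
correlations are therefore compatible with a kinetic description in terms
of $n_\k$.

Take two waves with $|\k_1|=|\k_2|=k$ at an angle $\chi$, and write
$\Omega=\Omega_k$. Their sum ${\bf K}=\k_1+\k_2$ has
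$K^2=2k^2(1+\cos\chi)$. Substituting (\ref{Bog}) into the cubic term of
(\ref{density}) gives the coupling
$(V_+b^*_{\bf K}+V_-b_{-{\bf K}})b_1b_2+{\rm c.c.}$, where
\begin{equation}
\begin{split}
V_\pm&=\frac{\sqrt{N_0}}{2}\Bigl(a\,s_K\pm\frac{2}{s_K}\Bigr),\\
a&=3s_k^2-s_k^{-2}=\frac{2(k^2-N_0)}{\Omega}\,.
\end{split}
\label{V}
\end{equation}
The coupling to the difference ${\bf q}=\k_1-\k_2$ is
$V_q(b_{\bf q}+b^*_{-{\bf q}})b_1^*b_2+{\rm c.c.}$, with
$V_q=\sqrt{N_0}\,s_q(3s_k^2+s_k^{-2})/2$.

\subsection{Resonant angle}

Merging is resonant when $\Omega_K=2\Omega$, that is when
$K^4+2N_0K^2=4k^4+8N_0k^2$. This fixes the angle $\chi=\theta_0$:
\begin{equation}
\frac{N_0}{k^2}=\frac{\cos\theta_0\,(2+\cos\theta_0)}{1-\cos\theta_0}\,.
\label{angle}
\end{equation}
As $N_0$ grows from zero, $\theta_0$ decreases monotonically from $\pi/2$.
In the acoustic limit, $\theta_0^2\simeq6k^2/N_0$. The vertex never
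vanishes at the resonant wavenumber $K_0$, because
$aK_0^2+4\Omega=K_0^2(K_0^2+2k^2)/\Omega$.

This suggests the following picture. A wave grows best if few waves travel
at the angle $\theta_0$ to it. In a spectrum with $j$ petals, the direction
$\theta_0$ away from the center of a petal should then fall in the middle
of a gap, so $\theta_0\approx\pi/j$. The numbers $j$ and $j+1$ do equally
well when $\pi-j\theta_0=(j+1)\theta_0-\pi$, which with (\ref{angle}) is
Eq.~(\ref{main}). We now derive this picture.

\section{Analytical procedure}
\label{sec:proc}

Consider a large system with a shell of radius $k$ and thickness
$\Delta k\ll k$. Inside the shell $\gamma=g/2$, and an isotropic white
force creates quanta at the total rate $f>0$. All other waves, except the
condensate, have $\gamma=-\Gamma$. Pumping by an instability means $g>0$,
with $f$ the noise that seeds it. Pumping by a random force means $g\le0$.
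We assume
\begin{equation}
|g|\,,\ \sqrt{fW_0}\ \ll\ \Omega_k'\Delta k\ \ll\ \Gamma\,,
\label{regime}
\end{equation}
where $W_0$ is the mean of the kernel found below. The first inequality
lets dispersion randomize the phases in the shell faster than the
populations change. The second lets us treat the shell as a circle.

Outside the shell the waves are forced and follow the shell adiabatically.
The pair $b_1,b_2$ drives
\[
b_{\bf K}=\frac{-V_+b_1b_2}{\Omega_K-\omega}\,,\qquad
b^*_{-{\bf K}}=\frac{-V_-b_1b_2}{\Omega_K+\omega}\,,
\]
where $\omega=2\Omega+i\Gamma$. These waves act back through the terms
$(V_+b_{\bf K}+V_-b^*_{-{\bf K}})b_2^*$ in $i\dot b_1$. They shift the
frequency of $b_1$ by
\begin{equation}
-|b_2|^2\Bigl[\frac{V_+^2}{\Omega_K-\omega}
+\frac{V_-^2}{\Omega_K+\omega}\Bigr].
\label{shift}
\end{equation}
The difference waves give the shift
$-|b_2|^2V_q^2[(\Omega_q-i\Gamma)^{-1}+(\Omega_q+i\Gamma)^{-1}]$, which is
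real. The quartic term of (\ref{density}) and the change of the mean
density also give real shifts. Products of amplitudes from different pairs
vanish on averaging over phases. Decay of a pumped wave into two damped
ones is below its threshold, since its growth rate is of the order of the
small rates in (\ref{regime}). So, to second order in the populations, only
the imaginary part of (\ref{shift}) changes $n_\k$.

Let $n(\varphi,t)\,d\varphi/2\pi$ be the number of shell quanta per unit
area with directions in $d\varphi$. From now on $\langle\cdot\rangle$
denotes the average over $\varphi$, and
$(W*n)(\varphi)=\int W(\varphi-\varphi')n(\varphi')\,d\varphi'/2\pi$. We
obtain
\begin{eqnarray}
&&\partial_tn=f+gn-n\,(W*n)\,,\label{ring}\\
&&W(\chi)=2\Gamma\Bigl(\frac{V_+^2}{D_+}-\frac{V_-^2}{D_-}\Bigr),
\label{W}
\end{eqnarray}
with $D_\pm=(\Omega_K\mp2\Omega)^2+\Gamma^2$. The omitted terms are of
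third order in $n$, or vanish with $\Delta k$.

The kernel is smooth and positive. To see this, use
\begin{equation}
\begin{split}
V_+^2-V_-^2&=2N_0a\,,\\
(V_+^2+V_-^2)\,\Omega_K&=\frac{N_0}{2}\bigl[(a^2+4)K^2+8N_0\bigr],
\end{split}
\label{Vsum}
\end{equation}
which give $W=4N_0\Gamma Q/(\Omega D_+D_-)$ with
\[
Q=8k^2\Omega^2+12k^4K^2+2d\,[K^2(2k^2-K^2)-\Gamma^2]
\]
and $d=N_0-k^2$. If $d\le0$, then $V_+^2\ge V_-^2$ and $D_+<D_-$ for $K>0$,
and $Q>0$ at $K=0$. If $d>0$, then $Q$ is concave in $K^2$. Its values at
$K=0$ and $K=2k$ are $24k^6+16dk^4-2d\Gamma^2$ and $72k^6-2d\Gamma^2$.
Hence $W>0$ whenever $N_0\Gamma^2\le12k^6$, which we assume.

The harmonics $W_m=\langle W(\chi)\cos m\chi\rangle$ can be found exactly.
By (\ref{shift}) and (\ref{Vsum}),
\[
W=2N_0\,{\rm Im}\,\frac{B(K^2)}{(K^2-x_+)(K^2-x_-)}\,,
\]
where $B(x)=(a^2/2+2)x+4N_0+2a\omega$, $x_\pm=-N_0\pm R$, and
$R=\sqrt{N_0^2+\omega^2}$ has positive real part. Define $\zeta_\pm$ by
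$\zeta_\pm+1/\zeta_\pm=x_\pm/k^2-2$ and $|\zeta_\pm|<1$. Then
\[
\frac{k^2}{K^2-x_\pm}=\frac{1}{\zeta_\pm-1/\zeta_\pm}
\sum_m\zeta_\pm^{|m|}e^{im\chi}\,,
\]
and partial fractions give, for $m\ge0$,
\begin{equation}
W_m=\frac{N_0}{k^2}\,{\rm Im}\sum_\pm
\frac{\pm B(x_\pm)\,\zeta_\pm^m}{R\,(\zeta_\pm-1/\zeta_\pm)}\,.
\label{Wm}
\end{equation}
Writing $\zeta_+=e^{-w-i\theta}$, we put this in the form
\begin{equation}
W_m=A\,(y_m+r_m)\,,\quad y_m=e^{-mw}\cos(m\theta-\delta)\,.
\label{ym}
\end{equation}
Here $Ae^{i\delta}=-iN_0B(x_+)/[k^2R(\zeta_+-1/\zeta_+)]$ with $A>0$, and
$Ar_m$ is the contribution of the pole $x_-$. To first order in $\Gamma$,
one has $\theta=\theta_0$ and
\begin{equation}
w=\frac{\Gamma\,\Omega}{(K_0^2+N_0)k^2\sin\theta_0}\,,\quad
\delta=\frac{2wk^2N_0\sin\theta_0}{K_0^2(K_0^2+N_0)}\,.
\label{w}
\end{equation}
Thus $w$ is the angular half-width of the resonance.

The pole $x_-$ is not resonant. Its contribution vanishes with $\Gamma$ and
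contains the factor $\zeta_-^m$, where $|\zeta_-|\approx0.15$ at $N_0=N_2$
and $0.07$ at $N_0=N_3$. At both points, the first-order expansion of
(\ref{Wm}) gives $|r_m|<0.004\,w$ for all $m\ge2$.

Equation (\ref{W}) also holds when $\Gamma$ is a smooth positive function
of $K$. Whatever that function is, scaling it to zero concentrates $W$ at
$\chi=\pm\theta_0$:
\begin{equation}
W_m\to A_0\cos m\theta_0\,,\qquad A_0>0\,.
\label{narrow}
\end{equation}

\section{Results and discussion}
\label{sec:res}

Throughout this section $f>0$, and the initial spectrum is continuous and
positive. The solution of (\ref{ring}) then stays positive and exists for
all times, because $\partial_tn\le f+|g|n$.

\subsection{Condensate growth}

A quantum with wavenumber $k$ contributes
$(s_k^2+s_k^{-2})/2=(k^2+N_0)/\Omega$ to the number of waves
$N=\overline{|\psi|^2}$, where the overline is the average over space. In a
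steady shell pumped by an instability, one quantum is damped at $K_0$ for
every two that are created. For a narrow resonance and negligible force,
\[
\frac{dN}{dt}=g\langle n\rangle\,\frac{3N_0+4k^2-K_0^2}{4\Omega}\,.
\]
This is positive, since $K_0<2k$. It is of second order in $g$, since
$\langle n\rangle\propto g$. The condensate therefore grows slowly compared
with the relaxation of the shell, and we treat $N_0$ as a parameter that
sweeps $\theta_0$ downward.

\subsection{Variational principle}

Equation (\ref{ring}) is a gradient flow,
$\partial_tn=-n\,\delta F/\delta n$, for the free energy
\begin{equation}
F=\tfrac12\langle n\,W*n\rangle-g\langle n\rangle-f\langle\ln n\rangle\,.
\label{F}
\end{equation}
The last term contains the usual entropy of random waves, with the force
playing the role of a temperature.

{\it The free energy strictly decreases on every non-stationary solution.
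It attains its minimum at a positive continuous steady spectrum. The same
holds among the spectra invariant under rotation by $2\pi/m$, for any
$m$.}

The first claim follows from
$dF/dt=-\langle(\partial_tn)^2/n\rangle$. For the second, extend $F$ to
positive measures $\mu=n\,d\varphi/2\pi+\mu_s$, where the singular part
$\mu_s$ enters the first two terms only. If $M$ is the total mass, Jensen's
inequality gives $F\ge M^2\min W/2-gM-f\ln M$. So $M$ stays away from zero
and infinity along a minimizing sequence. The first two terms of $F$ are
continuous under weak convergence, and $\langle\ln n\rangle$ is upper
semicontinuous \cite{Simon}. Hence a minimizer $\mu$ exists.

Put $\Phi=W*\mu-g$. Adding a small point mass to $\mu$ shows that
$\Phi\ge0$ everywhere. Multiplying $n$ by a bounded factor close to one
shows that $n=f/\Phi$. Since $\Phi$ is smooth and non-negative, a zero of
$\Phi$ would be at least double and would make $n$ non-integrable. Thus
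$\Phi>0$. Rescaling $\mu_s$ gives $\int\Phi\,d\mu_s=0$, so $\mu_s=0$.
Finally, $n\Phi=f$ is the steady form of (\ref{ring}). In a symmetric class
$\Phi$ is symmetric, and the same argument works with symmetrized
variations.

\subsection{Loss of isotropy}

The isotropic steady state $\bar n$ is the positive root of
$W_0\bar n^2=f+g\bar n$. Introduce
\[
p=\frac{W_0\bar n^2}{f}\,,\qquad\kappa_m=\frac{W_m}{W_0}\,,\qquad
\kappa=-\min_m\kappa_m\,.
\]
The parameter $p$ increases with $g$, because $g=(p-1)\sqrt{fW_0/p}$.
Positivity of $W$ implies $\kappa<1$. By (\ref{narrow}), $\kappa>0$ for a
sufficiently narrow resonance.

{\it Let $\kappa>0$. The isotropic spectrum is linearly stable for $g<g_c$
and unstable for $g>g_c$, where}
\begin{equation}
g_c=(1-\kappa)\sqrt{fW_0/\kappa}\,.
\label{gc}
\end{equation}
{\it For $g>g_c$, every minimizer of $F$ is anisotropic. There are also
initial spectra arbitrarily close to $\bar n$ whose anisotropy is bounded
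away from zero for all time.}

Write $n=\bar n(1+u)$ with $u=\sum u_me^{im\varphi}$. Linearization of
(\ref{ring}) gives the growth rates (compare \cite{PLH})
\begin{equation}
\lambda_m=-(f/\bar n)(1+p\kappa_m)\,.
\label{rates}
\end{equation}
One of them is positive exactly when $p\kappa>1$, which is $g>g_c$. Next,
$G=(F[n]-F[\bar n])/f$ is given exactly by
\begin{equation}
G=\frac p2\sum_m\kappa_m|u_m|^2+\langle u-\ln(1+u)\rangle\,.
\label{G}
\end{equation}
It is non-negative for isotropic spectra. It is negative for a small
multiple of an unstable harmonic, so the minimizers are anisotropic. The
last term of (\ref{G}) is non-negative and $G$ cannot increase. Hence any
solution with $G(0)<0$ obeys
$\sum_{m\ne0}|u_m(t)|^2\ge2|G(0)|/p\kappa$ at all times.

In particular, any fixed gain breaks isotropy if the noise is weak enough.
This ordering does not conflict with the H-theorem, because the shell is an
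open system.

\subsection{Phase transitions}
\label{sec:select}

By (\ref{rates}), the harmonic with the smallest $W_m$ is the first to
become unstable, and it grows fastest at every $g>g_c$. It sets the number
of petals that emerge. For the resonant part of (\ref{ym}) it can be found
exactly.

{\it Let $0<\theta\le\pi/2$, $|\delta|\le\pi/2$ and}
\begin{equation}
\theta^3/40\le w\le\theta/2\,.
\label{window}
\end{equation}
{\it Then the minimum of $y_m$ over all $m\ge0$ is negative and is attained
at the integer nearest to $(\pi+\delta-\beta)/\theta$, where
$\tan\beta=\cot(\theta/2)\tanh(w/2)$ and $0<\beta<\pi/2$. The minimum
passes from $j$ to $j+1$ at}
\begin{equation}
(j+\tfrac12)\,\theta=\pi+\delta-\beta\,.
\label{cross}
\end{equation}

We first exclude the distant harmonics. Put $\sigma=w/\theta$,
$\alpha=\arctan\sigma$ and $\xi_m=m\theta-\delta$. Then $y_m$ is the value
at $\xi_m$ of the function $y(\xi)=e^{-\sigma(\xi+\delta)}\cos\xi$. The
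local minima of this function lie at $\xi=\pi-\alpha+2\pi l$. Their values
are $y_*e^{-2\pi\sigma l}$ with $y_*<0$. For some $m\ge1$ we have
$\xi_m=\pi-\alpha+x$ with $|x|\le\theta/2$, and there
\[
y_m/y_*=S(x)\equiv e^{-\sigma x}(\cos x+\sigma\sin x)\,.
\]
From $S'=-(1+\sigma^2)e^{-\sigma x}\sin x$ it follows that
$S(x)\ge S(-\theta/2)$. This harmonic therefore lies below all those with
$\xi_m\ge3\pi/2$, provided that
\[
h(\sigma)=\ln\Bigl(\cos\frac\theta2-\sigma\sin\frac\theta2\Bigr)
+\sigma\Bigl(\frac\theta2+2\pi\Bigr)>0\,.
\]
Since $h$ is concave, it suffices to check the two ends of (\ref{window}).
At $\sigma=1/2$ we have $h>\ln(\sqrt2/4)+\pi>0$. At
$\sigma=\theta^2/40<0.062$ we use the bounds
$\ln\cos(\theta/2)\ge-0.141\,\theta^2$,
$\ln[1-\sigma\tan(\theta/2)]\ge-1.04\,\sigma\tan(\theta/2)$ and
$\tan(\theta/2)\le2\theta/\pi$. They give
$h\ge6\sigma-0.141\,\theta^2>0$.

Harmonics with $\xi_m\le\pi/2$ have $y_m\ge0$. So any minimizer has
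$\pi/2<\xi_m<3\pi/2$. With $z=\theta+iw$ we have
$y_m={\rm Re}\,e^{imz-i\delta}$ and $\beta=\arg\sin(z/2)$, whence
\[
y_m-y_{m+1}=2\Bigl|\sin\frac z2\Bigr|\,e^{-(m+1/2)w}
\sin\Bigl(\xi_m+\frac\theta2+\beta\Bigr).
\]
At a minimizer this requires
$\sin(\xi_m-\theta/2+\beta)\ge0\ge\sin(\xi_m+\theta/2+\beta)$. Both
arguments lie in $(0,2\pi)$, because $\beta<\pi/2-\theta/2$. Therefore
$|\xi_m+\beta-\pi|\le\theta/2$. Two integers satisfy this only when
(\ref{cross}) holds, and then $y_j=y_{j+1}$. This completes the proof.

The remainder $r_m$ can reorder two harmonics only when their $y_m$ differ
by less than the sum of their $|r_m|$. A lower bound on $w$ is necessary:
for an infinitely sharp resonance, a high harmonic with $m\theta$ close to
an odd multiple of $\pi$ could win. The bound (\ref{window}) is mild, being
$0.05$ at the first transition and $0.02$ at the second.

To leading order in $w$, condition (\ref{cross}) reads
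$\theta_0=2\pi/(2j+1)$. With (\ref{angle}) this is our main formula
(\ref{main}). Since $\theta_0<\pi/2$, the sequence starts with two petals.
It then runs through all the integers:
\[
N_j/k^2=1.033,\ 4.344,\ 9.057,\ 15.06
\]
for $j=2,3,4,5$. For constant $\Gamma$, Eqs.~(\ref{w}) and (\ref{cross})
raise $N_2$ and $N_3$ by the fractions $0.9w$ and $0.8w$. In terms of the
parameter $\epsilon=\pi^2N_0/k^2$ of \cite{VDF}, we find
$\epsilon_j\simeq\frac32(2j+1)^2$ at large $j$. This confirms the scaling
$\epsilon_j\sim j^2$ conjectured there and supplies its coefficient.

\subsection{Finite amplitudes and hysteresis}

The rule (\ref{main}) is not tied to small amplitudes. Let $P$ be a
positive, even, smooth, $2\pi$-periodic function with $P'<0$ on $(0,\pi)$.
The spectrum $n=P(m\varphi)$ has $m$ petals, of arbitrary contrast.

{\it For any such $P$, in the limit (\ref{narrow}), the lowest free energy
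among the spectra $P(m\varphi)$ with $1\le m\le2\pi/\theta_0$ belongs to
the $m$ nearest to $\pi/\theta_0$. The free energies of $j$ and $j+1$
petals cross exactly at $N_0=N_j$.}

Indeed, the last two terms of (\ref{F}) do not depend on $m$. The first
tends to $A_0C(m\theta_0)/2$, where
$C(x)=\langle P(\varphi)P(\varphi+x)\rangle$ is symmetric about $x=\pi$.
For $0<x<\pi$,
\[
C'(x)=\int_0^\pi P'(\varphi)\,[P(\varphi-x)-P(\varphi+x)]\,
\frac{d\varphi}{2\pi}<0\,,
\]
since the bracket is positive. So $F$ increases with $|m\theta_0-\pi|$.

This argument is independent of the form of the local terms in $F$. It does
require petals wider than the resonance. Very far above onset the petals
become narrower than $w$ and the wings of $W$ matter. We have not
determined the minimizer in that regime.

The order of the transitions can be found near a point where
$p\kappa_j=p\kappa_{j+1}=-1$, with $j\ge2$ and all other harmonics stable.
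Let $v$ be the part of $u$ in the harmonics $\pm j,\pm(j+1)$. Expand
$u-\ln(1+u)=u^2/2-u^3/3+u^4/4-\dots$ in (\ref{G}), and note that
$\langle v^3\rangle=0$. Minimizing over the other harmonics gives
$u_m=(v^2)_m/(1+p\kappa_m)$ to leading order. The quartic part of $G$
becomes
\[
\frac14\sum_m\tau_m|(v^2)_m|^2\,,\qquad
\tau_m=\frac{p\kappa_m-1}{p\kappa_m+1}\,.
\]
With $I=|u_j|^2$, $J=|u_{j+1}|^2$ and $a_m=-(1+p\kappa_m)$, we obtain
\begin{eqnarray}
&&G\simeq-a_jI-a_{j+1}J+L_jI^2+L_{j+1}J^2+L_\times IJ\,,\nonumber\\
&&L_m=\tau_0+\tfrac12\tau_{2m}\,,\quad
L_\times=2(\tau_0+\tau_1+\tau_{2j+1})\,.\qquad
\label{Landau}
\end{eqnarray}
Suppose that $L_j,L_{j+1},L_\times>0$. The $j$-petal state has
$I=a_j/2L_j$, and it is stable if $a_{j+1}<L_\times I$. The same holds with
$j$ and $j+1$ exchanged. Both states are stable when
\[
\frac{2L_{j+1}}{L_\times}<\frac{a_{j+1}}{a_j}<\frac{L_\times}{2L_j}\,.
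\]
This interval is non-empty if $L_\times^2>4L_jL_{j+1}$. The transition is
then of first order, with hysteresis.

The condition holds for large $j$ at small fixed $\sigma$. There, by
(\ref{ym}), $p\kappa_0$ and $p\kappa_1$ approach $e^{\pi\sigma}$, while
$p\kappa_{2j}$, $p\kappa_{2j+1}$ and $p\kappa_{2j+2}$ approach
$e^{-\pi\sigma}$, up to $O(\sigma^2)$. Hence
$L_j\simeq L_{j+1}\simeq\pi\sigma/4$ and $L_\times\simeq\pi\sigma$. Inside
the bistable interval a finite perturbation is needed to change the state.
This offers a mechanism for the sharp but realization-dependent transitions
seen in \cite{VDF}.

For $j=2$, the coefficient $L_2$ can be negative; the kernel (\ref{narrow})
gives $L_2\approx-0.12$ at the crossing. The two-petal branch is then
subcritical, and (\ref{Landau}) does not describe the final state.

\subsection{Comparison with simulations}

The pumping shell of \cite{VDF} is centered at $k=30$. Equation
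(\ref{main}) then gives
\[
N_2=929\,,\qquad N_3=3910\,.
\]
Table~\ref{tab} lists all ten transitions tabulated in that work. Eight are
within 14\% of the prediction, including all six of run A. The predicted
ratio $N_3/N_2=4.2$ compares with 4.2, 4.1 and 3.9 in the three boxes of
run A. A pure $j^2$ law would give at most $9/4$. The other two entries
deviate by $+48\%$ and $-34\%$, and we do not explain them.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
transition & run & box & $N$ from \cite{VDF} & Eq.~(\ref{main}) & ratio\\
\hline
$2\to3$ & A & $2\pi$ & $932\pm23$  & 929 & 1.00\\
        & A & $4\pi$ & $1053\pm24$ &     & 1.13\\
        & A & $8\pi$ & $979\pm26$  &     & 1.05\\
        & B & $2\pi$ & $1025\pm45$ &     & 1.10\\
        & B & $4\pi$ & $1010\pm5$  &     & 1.09\\
        & C & $2\pi$ & $1378\pm7$  &     & 1.48\\
\hline
$3\to4$ & A & $2\pi$ & $3910\pm70$ & 3910 & 1.00\\
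        & A & $4\pi$ & $4310\pm65$ &      & 1.10\\
        & A & $8\pi$ & $3830\pm57$ &      & 0.98\\
        & B & $2\pi$ & $2578\pm79$ &      & 0.66\\
\hline
\end{tabular}
\caption{Published transition points and the prediction for $k=30$. Gain
and damping are halved from run A to B, and again from B to C.}
\label{tab}
\end{table}

This comparison supports the mechanism, but it is not a controlled test.
In \cite{VDF} the interior of the shell is practically undamped and is
populated. If the interior were an isotropic reservoir, its triads with one
shell wave would only renormalize $f$ and $g$, which do not enter
(\ref{main}). In fact the interior becomes anisotropic too, and we have not
included its response.

The resonance in those runs is also not very narrow. Inserting their
damping at $K_0$ into (\ref{w}) gives $w\approx0.25$, $0.12$ and $0.06$ at
the first transition in runs A, B and C. At the second transition it gives
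$0.44$ and $0.22$ in runs A and B. These values satisfy (\ref{window}), but
they allow corrections of tens of percent. Moreover, the tabulated $N$
exceeds $N_0$ by several percent, and a growing condensate may overshoot a
first-order transition. The agreement of two entries to better than 1\% is
therefore fortuitous.

The theory makes further predictions. For $k=30$, five petals should appear
near $N_0=8150$ and six near $13550$. Six- and eight-petal states were seen
in \cite{VDF}, but no five-petal state was reported. Odd symmetries are
partly hidden in the spectrum of $\psi$, which by (\ref{Bog}) equals
$[(1+s_k^2)^2n_\k+(1-s_k^2)^2n_{-\k}]/4s_k^2$. Each petal thus has an
opposite image, whose relative weight grows with $N_0$ and is about $0.2$
at $N_0=3000$. This may contribute to the nearly six-petal look of the
three-petal spectra just before the second transition.

\subsection{Non-universality with respect to pumping}

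We finally turn to the random force. In the force-driven run of \cite{VDF}
the gain was removed and the damping was kept, so that $g<0$ in the shell.

{\it Let $g=-\nu<0$. For any continuous kernel $W\ge0$ and any strength of
the force, every spectrum relaxes exponentially to the isotropic one. If
$\bar n/\Lambda_0\le n\le\Lambda_0\bar n$ at $t=0$, then}
\begin{equation}
\frac{\bar n}{\Lambda(t)}\le n(\varphi,t)\le\Lambda(t)\,\bar n\,,\quad
\Lambda=1+(\Lambda_0-1)e^{-\nu t}.
\label{relax}
\end{equation}

To prove this, increase $\Lambda_0$ slightly and replace $\nu$ in $\Lambda$
by a smaller $\nu'>0$. The bounds are then strict at $t=0$. Suppose that
one of them is reached for the first time at some angle. If it is the upper
bound, the lower bound gives $W*n\ge W_0\bar n/\Lambda$. Using
$W_0\bar n^2=f-\nu\bar n$, we get
\[
\partial_tn\le f-\nu\Lambda\bar n-W_0\bar n^2=-\nu(\Lambda-1)\bar n
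<\bar n\,\dot\Lambda\,.
\]
This is impossible at a first contact from below. If it is the lower bound,
then $W*n\le W_0\Lambda\bar n$, and
\[
\partial_tn\ge\nu\bar n\,\frac{\Lambda-1}{\Lambda}
>\nu'\bar n\,\frac{\Lambda-1}{\Lambda^2}
=\frac{d}{dt}\frac{\bar n}{\Lambda}\,,
\]
which is also impossible. Letting $\nu'\to\nu$ and restoring $\Lambda_0$
gives (\ref{relax}).

In the borderline case $g=0$, the isotropic spectrum is still the only
steady state for our positive kernel. For $g\le0$, the functional (\ref{F})
is strictly convex in the variable $\ln n$, so it has at most one critical
point. This is the uniqueness familiar from the scaling of positive
matrices \cite{Sink}.

The two kinds of pumping therefore differ in one sign. A random force feeds
every direction equally, whatever its population, and leaves $F$ convex in
$\ln n$. An instability feeds the populated directions more, and adds the
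concave term $-g\langle n\rangle$. At the same condensate and with the same
kernel, the first always ends in isotropy, while the second breaks it as
soon as $g>g_c$.

\smallskip

To summarize, a weakly pumped shell does optimize a quantity, the free
energy (\ref{F}), and its petals arrange themselves to avoid the resonant
angle. What remains open is whether a functional of this kind survives when
the interior of the shell is undamped and takes part in the ordering.

\end{document}
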